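\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\aut}{\mathfrak{aut}\,}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem*{main}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Hypersurfaces associated with the model CR-cubic]
{A short classification of the homogeneous hypersurfaces in $\CC^3$
associated with the model CR-cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

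\begin{document}

\begin{abstract}
Beloshapka and Kossovskiy classified the local transitive actions of the
symmetry algebra of the model CR-cubic on hypersurfaces in $\CC^3$, together
with their orbits and the automorphisms of these orbits. We give a short proof
of their theorem. The four types of actions come from the position of a single
eigenvector of the grading element. All the rigid orbits, Levi degenerate or
not, are handled by one argument with two $3\times3$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

The symmetry algebra of a model CR-manifold can act transitively on other
CR-manifolds, and so produces new homogeneous examples. This paper concerns the
hypersurfaces in $\CC^3$ that arise in this way from the 4-dimensional model
cubic. We begin with the definitions.

Write $z_j=x_j+iy_j$ and $\dd_j=\dd/\dd z_j$. A holomorphic vector field
$\xi=\sum\xi_j\dd_j$ is identified with the map $(\xi_1,\xi_2,\xi_3)$ and with
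the real field $2\Re\xi$. For a germ $M_p$ of a real-analytic submanifold,
$\aut M_p$ is the real Lie algebra of germs of holomorphic vector fields tangent
to $M$. The germ is \emph{holomorphically rigid} if no non-zero element of
$\aut M_p$ vanishes at $p$.

A \emph{local action} of a real Lie algebra $\fg$ is a homomorphism
$\varphi:\fg\to\aut\CC^3_p$. It is \emph{transitive on $M_p$} if its fields are
tangent to $M$ and their values span $T_pM$; then $M_p$ is
\emph{$\fg$-homogeneous}. Actions $\varphi,\varphi'$ are \emph{equivalent} if
$\Phi_*\circ\varphi=\varphi'\circ\tau$ for a germ of a biholomorphism $\Phi$
and an automorphism $\tau$ of $\fg$.

Homogeneous hypersurfaces in $\CC^2$ were classified by E.~Cartan
\cite{cartan}. In $\CC^3$ the Levi degenerate case is due to G.~Fels and
W.~Kaup \cite{FK}. The Levi non-degenerate case was completed in the work of
A.~Loboda, I.~Kossovskiy, B.~Doubrov, A.~Medvedev, J.~Merker, D.~The and
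others; see \cite{DMedT,KL,loboda,DMT}.

The \emph{model cubic} is the manifold
$$C=\{\Im w_2=|z|^2,\ \Im w_3=2\Re(z^2\bar z)\}\subset\CC^3_{z,w_2,w_3}.$$
From now on $G$ is its automorphism group and $\fg=\aut C_0$; both have
dimension 5 (see \cite{BES}). V.~Beloshapka \cite{orbits} found the orbits of
$G$ in $\CC^3$. He and Kossovskiy \cite{BK} then classified all
$\fg$-homogeneous hypersurfaces, and it is their theorem that we prove again.
Section 2 lists four realizations of $\fg$ and their orbits. Section 3 treats
the rigid orbits, section 4 shows that there are no other actions, and section 5
identifies the remaining orbits.

\begin{main}
\textup{(1)} Every local transitive action of $\fg$ on a hypersurface in
$\CC^3$ is equivalent to a germ of exactly one of the realizations
$A,A_1,A_0,B$ of section 2. Their hypersurface orbits are the connected
components of the following sets, where $\nu\ge0$, $\gamma,\beta\in\RR$ and
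$\delta\in\RR^*$:
\begin{align*}
A:\quad&N^\pm_\nu=\{(y_3-3y_1y_2+2y_1^3)^2=\pm\nu(y_2-y_1^2)^3,\
\pm(y_2-y_1^2)>0\},\\
&N^0=\{y_2=y_1^2,\ y_3\ne y_1^3\};\\
A_1:\quad&S_\gamma=\{y_3=\gamma y_1^3+y_2^2/y_1,\ y_1\ne0\},\qquad
\Pi_\infty=\{y_1=0,\ y_2\ne0\};\\
A_0:\quad&Q_\beta=\{y_3=\beta y_1^3+2x_1y_2,\ y_1\ne0\};\\
B:\quad&\Pi_\delta=\{y_2=\delta y_1,\ y_1y_2\ne0\},\qquad\Pi_\infty.
\end{align*}

\textup{(2)} Every $\fg$-homogeneous hypersurface in $\CC^3$ is locally
biholomorphic to exactly one of the following homogeneous hypersurfaces:
\begin{itemize}
\item[(a)] a tube $N^\pm_\nu$ with $\nu>0$;
\item[(b)] one of the tubes $S_1,S_{-1}$ (from $S_\gamma$, $\gamma\ne0$);
\item[(c)] the light cone tube $y_3^2=y_1^2+y_2^2$, $y_3>0$ (from $S_0$);
\item[(d)] the quadric $y_3=|z_1|^2-|z_2|^2$ (from $N^\pm_0$ and $Q_\beta$);
\item[(e)] the cylinder $|z_1|^2+|z_2|^2=1$ (from $N^0$);
\item[(f)] the hyperplane $y_3=0$ (from $\Pi_\delta$ and $\Pi_\infty$).
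\end{itemize}
The algebra $\aut M_p$ is $A=\fg$ in case \textup{(a)} and $A_1$ in case
\textup{(b)}, so these hypersurfaces are holomorphically rigid. It is
$\mathfrak{so}(2,3)$ in case \textup{(c)}, $\mathfrak{su}(2,2)$ in case
\textup{(d)}, and infinite-dimensional in cases \textup{(e)} and \textup{(f)}.
In case \textup{(a)} all local automorphisms are global and belong to $G$. In
case \textup{(b)} they are also global, and are the lifts of the affine maps
\eqref{Tb} below.
\end{main}

\begin{remark}
The flat orbit $\Pi_\infty$ does not appear in the list of \cite{BK}, where the
actions $A_1$ and $B$ are considered only at points with $y_1\neq0$. Adding it
does not change the list (a)--(f).
\end{remark}

\begin{remark}
In \cite{BK} the actions are found by straightening vector fields one after
another and solving the resulting differential equations. Case (a) rests on the
birationality of local equivalences and on their behaviour at the boundary of an
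orbit. Case (b) needs a separate solution of the tangency equation in the weights
$-3,\dots,3$. The later general classifications also contain these
hypersurfaces. The tube $N_4^-$ occurs in \cite{FK}. The others form the
families $\mathsf T4$ and $\mathsf T5$ (the latter with $\alpha=4$) of
\cite{DMT}, where the rigidity of tubes is established by means of a curvature
tensor, supplemented by PDE and power series computations.

None of these tools is needed here. Apart from the known algebras of the three
models named in the statement (the cubic, the light cone tube and the quadric),
we quote one result of CR-geometry, due to N.~Stanton \cite{stanton} (see also
\cite[\S12.5]{BER}):
\begin{quote}
\emph{Let $M_p$ be a germ of a real-analytic hypersurface in $\CC^3$. If there
is no $\xi\ne0$ with $\xi,i\xi\in\aut M_p$, then $\dim\aut M_p<\infty$.}
\end{quote}
Finite-dimensionality is a quoted input in \cite{BK} as well.
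\end{remark}

\begin{remark}
Several ingredients are borrowed. The four realizations, the tube form of $C$,
the invariants of type $A$ and the changes of variables in section 5 come from
\cite{orbits,BK}. So does the idea of recovering the cubic as a singular locus,
which we apply only to affine maps. Using a dilation to prove that symmetries of
a tube are polynomial, and translations to lower their degree and to prove that
maps are affine, follows \cite[\S4]{FK}. The description of a homogeneous
CR-manifold by a complex subalgebra is standard; see \cite[\S9]{FK} and
\cite{DMT}. The main savings come from the matrix argument in Theorem
\ref{rigid} and from Lemma \ref{normal}.
\end{remark}

\section{Four realizations of the model algebra and their orbits in the
ambient space}

Put $X_3=\dd_3$, and define four more fields by any row of the table
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
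&X_2&X_1'&X_1&X_0\\ \hline
A&\dd_2&\dd_1&i\dd_1+2z_1\dd_2+3z_2\dd_3&z_1\dd_1+2z_2\dd_2+3z_3\dd_3\\
A_1&\dd_2&\dd_1&z_1\dd_2+2z_2\dd_3&z_1\dd_1+2z_2\dd_2+3z_3\dd_3\\
A_0&\dd_2&z_1\dd_2+z_1^2\dd_3&\dd_1+2z_2\dd_3&z_1\dd_1+2z_2\dd_2+3z_3\dd_3\\
B&z_2\dd_3&\dd_1&\dd_2+z_1z_2\dd_3&z_1\dd_1+z_2\dd_2+3z_3\dd_3
\end{array}
$$
In each row, after $X_2$ and $X_3$ are multiplied by suitable non-zero real
constants, the non-zero brackets are
\begin{equation}\label{br}
[X_1',X_1]=X_2,\quad[X_2,X_1]=X_3,\quad[X_1',X_0]=X_1',\quad[X_j,X_0]=jX_j.
\end{equation}
So the rows span four isomorphic real Lie algebras.

The polynomial automorphism
$(z,w_2,w_3)=(-iz_1,\ 2z_2+iz_1^2,\ \frac83z_3+\frac23z_1^3)$ gives
$$\Im w_2-|z|^2=2(y_2-y_1^2),\qquad
\Im w_3-2\Re(z^2\bar z)=\tfrac83(y_3-y_1^3).$$
We use it to identify $C$ with the tube $\RR^3+i\Gamma$ over the twisted cubic
$\Gamma=\{(t,t^2,t^3)\}$. The five fields of row $A$ are tangent to this tube.
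Hence $A=\fg$, and all four rows realize $\fg$.

The algebra $\fg$ is graded by $\fg_0=\langle X_0\rangle$,
$\fg_{-1}=\langle X_1,X_1'\rangle$, $\fg_{-2}=\langle X_2\rangle$,
$\fg_{-3}=\langle X_3\rangle$. Every automorphism of $\fg$ preserves the ideals
$$\fn=[\fg,\fg]=\fg_{-1}+\fg_{-2}+\fg_{-3},\qquad
[\fn,\fn]=\langle X_2,X_3\rangle,\qquad\fa=\langle X_1',X_2,X_3\rangle,$$
the last being the centralizer of $[\fn,\fn]$. In the realizations $A$ and $A_1$
the ideal $\fa$ consists of the real constant fields. The centre of $\fn$ is
$\langle X_3\rangle$.

The orbits are read off from a second table. The polynomials $P,R$ are
annihilated by $\fn$, and $X_0$ multiplies them by the indicated weights. The last
column describes the set $\Omega$ on which the five fields are linearly
independent over $\RR$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
&P&R&\text{weights}&\Omega\\ \hline
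A&y_2-y_1^2&y_3-3y_1y_2+2y_1^3&2,\ 3&(P,R)\ne(0,0)\\
A_1&y_1&y_1y_3-y_2^2&1,\ 4&(P,R)\ne(0,0)\\
A_0&y_1&y_3-2x_1y_2&1,\ 3&P\ne0\\
B&y_1&y_2&1,\ 1&R\ne0
\end{array}
$$
The map $(P,R):\Omega\to\RR^2\setminus\{0\}$ is a submersion. The hypersurface
orbits are therefore the components of the preimages of the trajectories of the
weighted dilations of $\RR^2$. These are the sets listed in part (1) of the main
theorem.

\section{Automorphisms and holomorphic classification of the rigid orbits}

In this section $M=\RR^3+iF$ and $M'=\RR^3+iF'$ are tubes from case (a) or (b),
and $\fg$ acts on $M$ by the realization $A$ or $A_1$ respectively. The imaginary
parts of the coefficients of $X_0,X_1$ define affine fields $Y_0,Y_1$ on
$\RR^3$, tangent to $F$. Their linear parts are
$$D=\operatorname{diag}(1,2,3)\qquad\text{and}\qquad
\text{a strictly lower triangular matrix $J$ of rank }2.$$
The fields $Y_0,Y_1$ span the Lie algebra of the following group of affine
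symmetries of $F$, in cases (a) and (b) respectively ($\la\in\RR^*$, $s\in\RR$):
\begin{gather}
y\mapsto(\la y_1+s,\ \ \la^2y_2+2\la sy_1+s^2,\ \
\la^3y_3+3\la^2sy_2+3\la s^2y_1+s^3),\label{Ta}\\
y\mapsto\bigl(\la y_1,\ \ \pm\la^2(y_2+sy_1),\ \
\la^3(y_3+2sy_2+s^2y_1)\bigr).\label{Tb}
\end{gather}
The \emph{lifts} of a real affine map $y\mapsto Ly+b$ are the maps
$z\mapsto Lz+a+ib$, $a\in\RR^3$. The lifts of \eqref{Ta}, respectively
\eqref{Tb}, are global automorphisms of $M$. They act transitively on $M$, since
$\la=-1$ interchanges its two components. The lifts of \eqref{Ta} also preserve
$C$, so they belong to $G$.

We need two lemmas.

\begin{lemma}\label{affine}
Let $F,F'$ both belong to case \textup{(a)} or both to case \textup{(b)}. If an
invertible real affine map $T$ sends a non-empty open piece of $F$ into $F'$,
then $F=F'$ and $T$ has the form \eqref{Ta} or \eqref{Tb} respectively.
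Consequently, the affine fields tangent to a piece of $F$ are the linear
combinations of $Y_0,Y_1$, and none of them is a non-zero constant field.
\end{lemma}

\begin{proof}
(a) The surface $F$ lies in the complex surface $R^2=cP^3$, where
$c=\pm\nu\ne0$. In the polynomial coordinates $(y_1,P,R)$ the latter is the
product of a line and a cuspidal cubic. So it is irreducible, every open piece of
$F$ is Zariski dense in it, and its singular locus is the complex twisted cubic
$P=R=0$. The same holds for $F'$. Hence $T$ preserves $\Gamma$, that is,
$$T(t,t^2,t^3)=(u(t),u(t)^2,u(t)^3)$$
for a non-constant real polynomial $u$. Since $\deg u^3\le3$, we have
$u=\la t+s$. As $\Gamma$ lies in no plane, $u$ determines $T$. So $T$ is the map
\eqref{Ta}, which preserves $F$, and $F'=F$.

(b) The surface $F$ lies in the zero set of the irreducible polynomial
$f_\eps=y_1y_3-y_2^2-\eps y_1^4$, $\eps=\pm1$. Hence
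$f_{\eps'}\circ T=kf_\eps$ with $k\in\RR^*$. Write $T=(T_1,T_2,T_3)$. The terms
of degrees 4 and 3 give $T_1=\la y_1$ and $\eps'\la^4=k\eps$. What remains is
$$\la y_1T_3-T_2^2=k(y_1y_3-y_2^2).$$
On the plane $y_1=0$ this reads $T_2^2=ky_2^2$. So $k>0$, whence $\eps'=\eps$,
$k=\la^4$ and $T_2=\pm\la^2(y_2+sy_1)$. Solving for $T_3$ gives \eqref{Tb}.

For the last assertion, apply this to the flow of the field, and note that $D$
and $J$ are linearly independent.
\end{proof}

Let $n(y)$ be a normal vector to $F$ at $y$. A germ $\xi$ lies in $\aut M_p$ if
and only if
\begin{equation}\label{tan}
n(y)\cdot\Im\xi(x+iy)=0\qquad\text{for all $x+iy\in M$ near $p$}.
\end{equation}

\begin{lemma}\label{poly}
Every field in $\aut M_p$ is polynomial.
\end{lemma}

\begin{proof}
Suppose that $\xi,i\xi\in\aut M_p$. Fix $y\in F$ near $\Im p$. By \eqref{tan} the
holomorphic function $w\mapsto\sum n_j(y)\xi_j(w)$ vanishes on an open piece of
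$\RR^3+iy$, hence identically. Thus for each $w$ the constant fields $\Re\xi(w)$
and $\Im\xi(w)$ are tangent to a piece of $F$, and $\xi=0$ by Lemma
\ref{affine}. By Stanton's theorem, $\aut M_p$ is finite-dimensional.

The operator $\ad\dd_j$ on this space differentiates the coefficients of a field
with respect to $z_j$. From $[\dd_j,X_0]=j\dd_j$ we get
$$[(\ad\dd_j)^m,\ad X_0]=mj\,(\ad\dd_j)^m.$$
The map $[\,\cdot\,,\ad X_0]$ has only finitely many eigenvalues, so
$(\ad\dd_j)^m=0$ for large $m$ and $j=1,2,3$.
\end{proof}

\begin{theorem}\label{rigid}
\textup{(1)} $\aut M_p=\fg$ at every point $p\in M$.

\textup{(2)} If a biholomorphism $\Phi$ maps $M_p$ onto $M'_{p'}$, then $M=M'$
and $\Phi$ is a lift of a map \eqref{Ta} in case \textup{(a)}, and of a map
\eqref{Tb} in case \textup{(b)}.
\end{theorem}

\begin{proof}
(1) First let $\xi=(L+iL')z+a+ib$ be an affine field in $\aut M_p$, with
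$L,L',a,b$ real. Condition \eqref{tan} reads $n(y)\cdot(Ly+L'x+b)=0$. Varying
$x$, we see that the columns of $L'$ are constant fields tangent to $F$. By Lemma
\ref{affine}, $L'=0$ and $Ly+b\in\langle Y_0,Y_1\rangle$. So $\xi\in\fg$, and the
linear part of $\xi$ lies in the real plane $\langle D,J\rangle$.

Suppose now that $\aut M_p$ contains a non-affine field. By Lemma \ref{poly},
repeated differentiation yields a field $\xi\in\aut M_p$ of degree exactly 2. For
$v\in\RR^3$ the derivative of $\xi$ along $v$ is an affine field in $\aut M_p$.
Denote its linear part by $L_v$. Not all $L_v$ vanish, and the symmetry of second
derivatives gives
$$L_vw=L_wv\qquad(v,w\in\RR^3).$$
The linear map $v\mapsto L_v$ from $\RR^3$ to the plane $\langle D,J\rangle$ has
a non-zero vector $u$ in its kernel. Then $L_vu=L_uv=0$, so every $L_v$ is
singular. Since $\det(\alpha D+\alpha'J)=6\alpha^3$, it follows that
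$L_v=\ell(v)J$ for a non-zero linear form $\ell$. Choose $v$ with $\ell(v)=1$.
Then $Jw=\ell(w)Jv$ for all $w$, which is impossible because $J$ has rank 2.

(2) By (1), $\Phi_*$ is an isomorphism between two realizations of $\fg$. It
preserves $\fa$, so the derivatives $\dd_j\Phi$ are real constant vectors. Thus
$\Phi$ is a lift of a real affine map $T$, which sends a piece of $F$ into $F'$
and carries the algebra $\langle Y_0,Y_1\rangle$ of $F$ to that of $F'$. The
fields $Y_0,Y_1$ have a common zero in $\RR^3$ in case (b) and none in case (a).
So $F$ and $F'$ belong to the same case, and Lemma \ref{affine} applies.
\end{proof}

In the language of $G$-structures, the matrix argument shows that the first
prolongation of $\langle D,J\rangle$ is zero.

\section{Classification of the local transitive actions of the model algebra}

Extend a local action $\varphi$ of $\fg$ complex linearly to $\fg^\CC$, and
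consider the \emph{complex isotropy subalgebra}
$$\fh=\{X\in\fg^\CC:\ \varphi(X)(p)=0\}.$$
Suppose that $\varphi$ is transitive on a hypersurface $M_p$. Then evaluation at
$p$ maps $\fg$ isomorphically onto $T_pM$, and $\fg^\CC$ onto $\CC^3$. Therefore
\begin{equation}\label{iso}
\dim_\CC\fh=2,\qquad\fh\cap\bar\fh=0.
\end{equation}

The subalgebra $\fh$ determines the action. This principle goes back to Lie, and
we recall its proof.

\begin{lemma}\label{lie}
If local actions $\varphi$ at $p$ and $\varphi'$ at $p'$ have the same
2-dimensional complex isotropy subalgebra, then $\Phi_*\circ\varphi=\varphi'$ for
a germ of a biholomorphism $\Phi$.
\end{lemma}

\begin{proof}
Let $\fg^\CC$ act on $\CC^3\times\CC^3$ by $(\varphi,\varphi')$. The local orbit
of $(p,p')$ is a complex submanifold whose tangent space $\fg^\CC/\fh$ projects
isomorphically onto both factors. It is therefore the graph of a biholomorphism
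$\Phi$. The fields $(\varphi(X),\varphi'(X))$ are tangent to this graph, which
means that $\Phi_*\varphi(X)=\varphi'(X)$.
\end{proof}

Call two subalgebras of $\fg^\CC$ \emph{conjugate} if they are related by a
product of maps $e^{\ad Z}$ with $Z\in\fn^\CC$.

\begin{lemma}\label{normal}
For every subalgebra $\fh$ satisfying \eqref{iso} there is an automorphism $\tau$
of $\fg$ such that $\tau(\fh)$ is conjugate to $\langle X_0,W\rangle_\CC$, where
$W$ is one of
\begin{equation}\label{four}
X_1-iX_1',\qquad X_1,\qquad X_1',\qquad X_2.
\end{equation}
The element $W$ of this list is determined by $\fh$.
\end{lemma}

\begin{proof}
We first show that $\fh\not\subset\fn^\CC$; this is the known fact that $\fn$ has
no complex structure (see \cite{GR}). Otherwise $\fh$ is nilpotent of dimension
2, hence abelian, and $\fn^\CC=\fh\oplus\bar\fh$. Write $X_3=Z+\bar Z$ with
$Z\in\fh$. Then $Z=X_3-\bar Z$ commutes with both $\fh$ and $\bar\fh$. So $Z$ is
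a non-zero multiple of $X_3$, contrary to \eqref{iso}.

Thus $\fh$ contains an element $X_0+Z_1+Z_2+Z_3$ with $Z_k\in\fg^\CC_{-k}$. If
$Z_k$ is the first non-zero term, the map $e^{-\ad Z_k/k}$ removes it and
otherwise changes only the later terms. After at most three conjugations we have
$X_0\in\fh$. The line $\fh\cap\fn^\CC$ is then spanned by an eigenvector $W$ of
$\ad X_0$. It is not the line of $X_3$, because conjugation fixes $X_3$ and the
original subalgebra does not contain $X_3$. So we may take $W=X_2$, $W=X_1'$, or
$W=X_1+sX_1'$ with $s\in\CC$.

Let $a\in\RR^*$ and $b\in\RR$. By \eqref{br}, there is an automorphism of $\fg$
that fixes $X_0$, multiplies $\fa$ by $a$, and sends $X_1$ to $X_1+bX_1'$. It
replaces $s$ by $as+b$, so we can make $s=0$ or $s=-i$. Since automorphisms of
$\fg$ preserve conjugacy, this proves the first assertion.

For the second, consider the image of $\fh\cap\fn^\CC$ in the plane
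$(\fn/[\fn,\fn])^\CC$. Conjugation does not change it. In the four cases
\eqref{four} it is, respectively, a non-real line, a real line different from the
image of $\fa^\CC$, the image of $\fa^\CC$, and zero. Automorphisms of $\fg$
preserve each of these properties.
\end{proof}

\begin{theorem}\label{actions}
Every local transitive action of $\fg$ on a hypersurface in $\CC^3$ is equivalent
to a germ of exactly one of the realizations $A,A_1,A_0,B$.
\end{theorem}

\begin{proof}
By the first table of section 2, the complex isotropy subalgebras of
$A,A_1,A_0,B$ at the origin are $\langle X_0,W\rangle_\CC$ with $W$ as in
\eqref{four}, in that order. In each realization the fields $Z\in\fn^\CC$ are
complete, because the coefficient of $\dd_j$ is a polynomial in
$z_1,\dots,z_{j-1}$. They span $\CC^3$ at every point, so their flows generate a
transitive group. The time-one map of $Z$ acts on $\fg^\CC$ by $e^{-\ad Z}$.
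Hence, as the point ranges over $\CC^3$, its complex isotropy subalgebra ranges
over exactly the conjugates of $\langle X_0,W\rangle_\CC$.

Lemmas \ref{normal} and \ref{lie} now give the required equivalence. Equivalent
actions have complex isotropy subalgebras related by an automorphism of $\fg$, so
the uniqueness of $W$ gives the uniqueness of the type.
\end{proof}

\section{Homogeneous hypersurfaces associated with the model algebra: the
remaining orbits and the proof of the main theorem}

We go through the orbits not covered by section 3. The sign $\equiv$ denotes
equality modulo pluriharmonic polynomials.

\medskip
\emph{CASE $N_0^\pm$ and $Q_\beta$.} These are open parts of
$y_3=3y_1y_2-2y_1^3$ and $y_3=2x_1y_2+\beta y_1^3$. We have
$$2y_1y_2\equiv\Re(\bar z_1z_2),\qquad2x_1y_2\equiv\Im(\bar z_1z_2),\qquad
4y_1^3\equiv3\Im(\bar z_1z_1^2).$$
After a holomorphic polynomial in $z_1,z_2$ is added to $z_3$, each equation
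therefore takes the form $y_3=\Re\bigl(\bar z_1(az_2+bz_1^2)\bigr)$ with
$a,b\in\CC$, $a\ne0$. Taking $az_2+bz_1^2$ as the second coordinate, we get
$$y_3=\Re(\bar z_1z_2)=\left|\frac{z_1+z_2}2\right|^2-
\left|\frac{z_1-z_2}2\right|^2,$$
which is (d).

\medskip
\emph{CASE $N^0$.} Since $2y_1^2\equiv|z_1|^2$, the equation $y_2=y_1^2$ reduces
in the same way to $y_2=|z_1|^2$. The Cayley transform in $(z_1,z_2)$ gives (e).

\medskip
\emph{CASE $S_\gamma$.} For $\gamma\ne0$ the map
$z\mapsto(z_1,\,z_2/\sqrt{|\gamma|},\,z_3/|\gamma|)$ sends $S_\gamma$ to
$S_{\operatorname{sign}\gamma}$. The base of $S_0$ is an open part of the cone
$y_1y_3=y_2^2$ without its vertex, so $S_0$ is locally linearly equivalent to
(c).

\medskip
\emph{CASE $\Pi_\delta$ and $\Pi_\infty$.} These are open parts of real
hyperplanes, which gives (f).

\begin{proof}[Proof of the main theorem]
Part (1) is Theorem \ref{actions} together with the description of the orbits in
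section 2. By part (1) and the four cases above, every $\fg$-homogeneous
hypersurface is locally biholomorphic to one of (a)--(f).

Theorem \ref{rigid} gives the algebras and the local automorphisms in cases (a)
and (b), and shows that these hypersurfaces are pairwise inequivalent. They are
rigid because $\aut M_p$ is transitive and has dimension $5=\dim M$. The algebra
of the light cone tube is $\mathfrak{so}(2,3)$ \cite{KZ}, and that of the
indefinite quadric is $\mathfrak{su}(2,2)$ \cite{CM}. In cases (e) and (f) some
variable $z_k$ is absent from the equation, so all holomorphic fields
$f(z)\dd_k$ are tangent.

The dimension of $\aut M_p$ is thus 5 in cases (a) and (b), 10 in case (c), 15 in
case (d), and infinite in cases (e) and (f). Finally, (f) is Levi flat and (e) is
not. So no two hypersurfaces of the list are locally biholomorphic.
\end{proof}

\end{document}
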